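\documentclass[12pt,notitlepage,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\def\dd{{\rm d}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Generic fate of stellar collapse with pressure in effective loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the collapse of a star with pressure in effective loop quantum gravity. Simulations have suggested that such a star behaves like dust, with a quantum bounce followed by a shell-crossing singularity. For purely tangential pressure we prove that generic massive stars that collapse do form these singularities. For a perfect fluid the outcome is different. With any causal barotropic equation of state whose pressure grows linearly at high density, the density obeys an explicit bound as long as the equations are hyperbolic and the collapse does not stall on the Schwarzschild radius. The equations turn elliptic before the bounce. We show that for every density profile and a generic smooth velocity profile, no smooth solution passes this threshold, unless it meets it with Planckian acceleration or in acoustic contact with the stellar surface. Under these conditions the smooth evolution of a generic star ends at finite density, with neither a bounce nor a shell-crossing singularity. The proofs are fully nonlinear.
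\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that a star which has fallen inside its Schwarzschild radius ends in a singularity. Effective models of loop quantum gravity (LQG) modify this prediction by means of holonomy corrections, which bound the rate at which a sphere can contract. For a homogeneous ball of dust, the singularity is then replaced by a bounce~\cite{KSW,LMYZ}.

Inhomogeneous dust has a second kind of singularity. Neighboring layers can run into each other, and the density diverges at nonzero radius. These shell-crossing singularities (SCS) survive the quantum corrections. Fazzini, Husain and Wilson-Ewing proved that they form in the marginally bound collapse of continuous, compactly supported profiles~\cite{FHW}. Numerical evidence beyond the marginally bound case was given in~\cite{CFW}, and the analytic argument has recently been carried over to an asymmetric bounce~\cite{FGR}. Other work continues the spacetime past the crossing~\cite{HKSW,BF} or changes the dust dynamics so as to remove it~\cite{FS}.

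It is natural to ask what pressure does. Classically, SCS can still form if the pressure stays bounded~\cite{MYS}. The effective equations for a perfect fluid were obtained by Wilson-Ewing~\cite{WE}. Cafaro, Cipriani, Fazzini and Soltani~\cite{CCFS} extended them to anisotropic fluids and integrated them numerically for linear equations of state. They found a bounce and SCS, and concluded that pressure leaves the dust picture qualitatively intact. To our knowledge this is still the best available result, and no part of its claim about SCS has been proved.

A separate line of work shows that holonomy corrections can make field equations elliptic at high curvature. This is known for cosmological perturbations~\cite{CMBG,WEpert} and from the constraint algebra in spherical symmetry~\cite{BP,BB}. Bojowald and Mielczarek stressed that it conflicts with an initial value formulation~\cite{BM}. For general quasilinear systems, Hadamard instability and nonexistence for suitable data have been proved when the data are given in the elliptic regime or at the transition~\cite{Met,LMX,LNT,NT}. The data of a star are instead given long before the transition. One needs to know which of them can evolve through it, and whether an SCS comes first.

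In this work we address these questions for the nonlinear model of~\cite{WE,CCFS}. After recalling the equations (Sec.~\ref{sec:eqs}), we prove that SCS are generic for massive stars with vanishing radial pressure (Sec.~\ref{sec:tang}). We then turn to the perfect fluid (Sec.~\ref{sec:perfect}), where our main results lie. We bound the density up to the transition, and we show that the data that can evolve through the transition form a meager set. The generic breakdown of smooth evolution reported in~\cite{CCFS} is thus established for a much wider class of equations of state, but it happens earlier and for a different reason. The scope of these results is discussed in Sec.~\ref{sec:concl}. Two appendices contain the uniqueness proofs.

\section{Effective equations}
\label{sec:eqs}

\subsection{Lema\^itre-Tolman-Bondi gauge}

In coordinates comoving with the fluid the metric is
\begin{equation}
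\dd s^2=-N^2\dd t^2+\frac{r'^2}{W^2}\,\dd R^2+r^2\dd\Omega^2,\qquad W=\sqrt{1+\varepsilon}>0 .
\end{equation}
Dots and primes denote $\partial_t$ and $\partial_R$, and the derivatives with respect to proper time $\tau$ and proper distance are $D_t=N^{-1}\partial_t$ and $D_R=(W/r')\partial_R$. We set $\ell=\gamma\sqrt\Delta$, with $\gamma$ the Barbero-Immirzi parameter and $\Delta$ the area gap. We also keep as a variable the holonomy angle $\beta=\sqrt\Delta\,b/r$, where $b$ is the angular component of the extrinsic curvature.

For density $\rho$, radial pressure $\Pi$, tangential pressure $\Sigma$ and mass function $m\ge0$, the equations of Sec.~II of~\cite{CCFS} read
\begin{align}
&W^2=1-\frac{2Gm}{r}+\frac{r^2}{\ell^2}\sin^2\beta, \label{W}\\
&D_tr=U=rH,\qquad H=\frac{\sin2\beta}{2\ell},\qquad D_Rr=W, \label{r}\\
&D_tm=-4\pi r^2\Pi U,\qquad D_Rm=4\pi r^2\rho W, \label{m}\\
&D_t\beta=\ell\Big(\frac{Wa}{r}-F\Big),\qquad F=4\pi G\Pi+\frac{Gm}{r^3}+\frac{\sin^2\beta}{\ell^2}, \label{beta}\\
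&D_t\rho=-(\rho+\Pi)\Big(H+\frac rW D_RH\Big)-2(\rho+\Sigma)H, \label{rho}\\
&a=D_R\ln N=\frac{2W(\Sigma-\Pi)/r-D_R\Pi}{\rho+\Pi}. \label{a}
\end{align}
Here $a$ is the proper acceleration of the fluid. Equation~\eqref{beta} is the Hamilton equation for $b$, written along the flow and with $\varepsilon$ eliminated through \eqref{W}. Equation~\eqref{rho} is the energy conservation law, simplified with $D_tW=Ua$.

A classical collapse has $\beta$ small and negative. The quantum bounce takes place at $\beta=-\pi/2$. On the way there a shell must pass $\beta=-\pi/4$, which we call the \emph{threshold}. For a spatially flat homogeneous star, the density at the threshold is half the bounce density.

\subsection{Bounds on the radius and the mass}

Equations~\eqref{W} and \eqref{r} give, for any matter,
\begin{equation}
|D_t\ln r|\le\frac1{2\ell},\qquad 2Gm<r+\frac{r^3}{\ell^2}. \label{bounds}
\end{equation}
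By the first bound no shell reaches $r=0$ in finite proper time, which is the usual mechanism of singularity resolution. The second limits the mass that fits in a given radius. It has no classical analogue, and it will be essential below.

\section{Anisotropic fluid with vanishing radial pressure}
\label{sec:tang}

Let $\Pi=0$, $\Sigma=\omega\rho$ and $r(0,R)=R$. As shown in~\cite{CCFS}, one has $m=m(R)$, $N=(r/r_N)^{2\omega}$ with constant $r_N$, and $W^2=B(R)r^{4\omega}$. Each shell then obeys its own equation,
\begin{equation}
\dot r^2=N^2V\Big(1-\frac{\ell^2V}{r^2}\Big),\qquad V=\frac{2Gm}{r}-1+Br^{4\omega}. \label{shell}
\end{equation}
We fix smooth functions $m$ and $B>0$ and take $\ell$ small. This is the same as scaling up the star at fixed shape. Consider an interval of infalling shells with $R,m,m'>0$ and no classical turning point, so that $V>0$ for $0<r\le R$. The last condition is automatic if $2Gm>R$. Classically these shells reach $r=0$ at the time
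\begin{equation}
t_s(R)=\int_0^R\frac{\dd r}{N\sqrt V}.
\end{equation}

Suppose first that $\omega\ge3/4$. Then $V\sim2Gm/r$ at small $r$, and the classical time needed to reach radius $r$ diverges like $(2Gm)^{-1/2}\int_r x^{1/2}N(x)^{-1}\dd x$. Of two shells $R_1<R_2$, the outer one has the larger $m$ and reaches a sufficiently small fixed radius first. By continuity the same holds for small $\ell$.

Suppose now that $\omega<3/4$. Then $1/(N\sqrt V)=O(r^{1/2-2\omega})$, so $t_s$ is finite and continuous. Since $V$ is decreasing near $r=0$, for small $\ell$ there is a single bounce radius $r_q$, where $\ell^2V=r^2$, and $r_q\to0$ as $\ell\to0$. Monotonicity gives $\ell^2V/r^2\le r_q^2/r^2$ for small $r\ge r_q$. The time spent between $2r_q$ and $r_q$ is therefore $O(r_q^{3/2-2\omega})$. For $r\ge2r_q$ the last factor in \eqref{shell} is at least $3/4$. By dominated convergence, the bounce time $t_b(R)$ tends to $t_s(R)$.

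If $t_s$ is not constant, choose $R_1<R_2$ with $0<|t_s(R_2)-t_s(R_1)|<t_s(R_1)$. Each trajectory is symmetric about its own bounce. Hence at time $t_b(R_2)$ the inner shell has the radius it had at time $t_b(R_1)-|t_b(R_2)-t_b(R_1)|$. This time tends to a point of $(0,t_s(R_1))$, so the radius has a positive limit. The radius of the outer shell is $r_q\to0$.

In both cases the two shells exchange their order. As long as $r'>0$, the intermediate shells stay between them and their evolution continues. So $r'$ must vanish somewhere, while $m'>0$. We have obtained the following.

\result{1}{For $\Pi=0$ and any $\omega$, the shells above form an SCS for all sufficiently small $\ell$, unless $t_s$ is finite and constant.}

Since $t_s$ is strictly decreasing in $B$, the exceptions are at most a one-parameter family of functions $B(R)$ for each $m(R)$. The mechanism, a mismatch of bounce times, is the one found for marginally bound dust in~\cite{FHW,FGR}. It relies on the independence of the shells, which is lost once there is radial pressure.

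\section{Perfect fluid}
\label{sec:perfect}

We now take $\Pi=\Sigma=p(\rho)$, smooth for $\rho>0$, and write $c^2=\dd p/\dd\rho$. Except in Sec.~\ref{sec:neg}, we assume
\begin{equation}
p\ge0,\qquad 0<c^2\le1,\qquad p\ge\omega\rho\quad\text{for }\rho\ge\rho_1, \label{eos}
\end{equation}
for some $\rho_1$ and some $\omega\in(0,1]$. This covers the linear equations of state with positive pressure studied in~\cite{CCFS}, as well as relativistic polytropes with adiabatic index in $(1,2]$.

\subsection{Speed of sound}

Define the particle density $n$ by $\dd n/n=\dd\rho/(\rho+p)$ and the enthalpy by $h=(\rho+p)/n$. Equation~\eqref{a} says that $Nh$ depends only on $t$. The quantity $nr^2r'/W$ depends only on $R$, which is the conservation law found in~\cite{CCFS} for linear $p$. We can therefore fix the coordinates by
\begin{equation}
N=1/h,\qquad nr^2r'=R^2W. \label{gauge}
\end{equation}
A solution is called \emph{smooth} if $r/R$, $m/R^3$, $\rho$ and $\beta$ are $C^\infty$ and even in $R$, with $r/R$, $\rho$ and $W$ positive. The initial data are two functions of the areal radius, $\rho_0(r)$ and $\beta_0(r)$. We call $\beta_0$ the velocity profile.

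The function $\nu=\ln N$ is monotonic in $\rho$, with $\dd\nu=-c^2\dd\rho/(\rho+p)$. Equations~\eqref{beta} and \eqref{rho} become
\begin{equation}
D_t\nu=\frac{c^2r\cos2\beta}{\ell W}\,D_R\beta+3c^2H,\qquad
D_t\beta=\frac{\ell W}{r}\,D_R\nu-\ell F. \label{sys}
\end{equation}
Wherever $U\ne0$ we may use $(r,m)$ as coordinates, because \eqref{r}, \eqref{m} and \eqref{gauge} give
\begin{equation}
4\pi r^2nU\,\dd t=4\pi r^2\rho\,\dd r-\dd m,\qquad 4\pi hWR^2\dd R=\dd m+4\pi r^2p\,\dd r. \label{forms}
\end{equation}
In these coordinates $D_t=U(\partial_r-4\pi r^2p\,\partial_m)$ and $D_R=W(\partial_r+4\pi r^2\rho\,\partial_m)$. So \eqref{sys} is a closed quasilinear system for the two unknowns $\nu$ and $\beta$.

Its characteristics, the outgoing and ingoing \emph{sound rays}, are the integral curves of
\begin{equation}
D_\pm=D_t\pm c\kappa D_R,\qquad \kappa=\sqrt{\cos2\beta}.
\end{equation}
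The system is hyperbolic before the threshold and elliptic between the threshold and the bounce. This is the nonlinear counterpart of the factor $1-2\rho/\rho_{\rm crit}$ in the cosmological sound speed~\cite{CMBG,WEpert}. It goes unnoticed for dust, where $c=0$.

\subsection{Absence of shell-crossing singularities}

In a dust SCS the proper thickness $X=r'/W$ of a layer is a smooth function of time that reaches zero, while $m'$ and $\varepsilon$ stay constant. Neither feature survives with pressure. By \eqref{gauge},
\begin{equation}
m'=4\pi R^2W\rho/n,\qquad X=R^2/(nr^2).
\end{equation}
For $\rho\ge\rho_1$ we have $\dd\ln(\rho/n)\ge\frac{\omega}{1+\omega}\dd\ln\rho$. Thus $\rho/n\to\infty$ with $\rho$, and $n\le{\rm const}\,(1+p)$.

Next, follow a shell over a finite interval of proper time on which $|U|$ is bounded away from zero. By \eqref{bounds}, $r$, $1/r$ and $m$ are bounded. By \eqref{m}, $m$ is monotonic and $\int p\,\dd\tau$ is finite. Hence $\int\dd\tau/X$ is finite too.

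\result{2}{On a shell $R>0$, before or after the bounce, $\rho$ cannot diverge while $m'$ and $1/W$ stay bounded. Moreover, $X$ cannot vanish as $O(\tau_*-\tau)$ at a finite $\tau_*$ while $|U|$ stays bounded away from zero.}

Before the threshold we can exclude every divergence of the density. Consider a smooth solution on $[0,T)\times[0,R_2]$, with $T$ finite, such that for some $\mu>0$
\begin{equation}
-\pi/4<\beta\le0,\qquad \max(W,|U|)\ge\mu. \label{hyp}
\end{equation}
Since $1-2Gm/r=W^2-U^2/\cos^2\beta$, the second condition can fail only if shells come to rest on their Schwarzschild radius. We use the method of Riemann invariants, which was applied to plane-symmetric Einstein-Euler spacetimes in~\cite{RS}. The difficulty here is that the source terms grow with the density and that $W$ may tend to zero.

Define $\sigma(\rho)$ by $\dd\sigma=c\,\dd\rho/(\rho+p)=-\dd\nu/c$. At high density $\dd\sigma\ge\frac{\omega}{1+\omega}\dd\ln p$, so $\sigma\to\infty$ with $\rho$. From \eqref{sys} and \eqref{m},
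\begin{equation}
D_+\sigma+\frac{r\kappa}{\ell W}D_+\beta=3c|H|-\frac{r\kappa F}{W},\qquad
D_+m=4\pi r^2\big(p|U|+c\kappa\rho W\big). \label{riem}
\end{equation}
Let a subscript $y$ mean that $\beta$ is replaced by $y$ at fixed $r$ and $m$, and introduce
\begin{equation}
\chi=\frac r\ell\int_{-\pi/4}^{\beta}\frac{\kappa_y}{W_y}\,\dd y\ge0,\qquad
I=\int_{-\pi/4}^{\beta}\frac{\kappa_y}{W_y^3}\,\dd y .
\end{equation}
On the range of integration, $\kappa_y\le\kappa$, $W_y\ge W$, $|U_y|\ge|U|$ and $W_y\partial_yW_y=-r|U_y|/\ell$. Also $W_y-W\le r/\ell$. Estimating the integrals directly, or after changing variable to $W_y$, we get
\begin{equation}
I\le\frac1{W^3},\qquad \chi\le\frac{r}{\ell W},\qquad I|U|\le\frac{\ell\kappa}{rW},\qquad \chi|U|\le\frac r\ell. \label{Ibounds}
\end{equation}
Differentiation gives $\partial_m\chi=GI/\ell$ and $\partial_r\chi=(1-3Gm/r)I/\ell$. We insert these in \eqref{riem}, together with $D_+r=-|U|+c\kappa W$ and the identity $r^2F-W^2=4\pi Gr^2p+3Gm/r-1$. The result is
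\begin{equation}
D_+(\sigma+\chi)=3c|H|+\Big[\frac{I|U|}{\ell}(r^2F-W^2)-\frac{r\kappa F}{W}\Big]
+\frac{c\kappa WI}{\ell}\Big(1-\frac{3Gm}{r}+4\pi Gr^2\rho\Big). \label{key}
\end{equation}

The square bracket is nonpositive, by $F\ge0$ and the third bound in \eqref{Ibounds}. For the last term, let $\rho\ge\rho_1$ and distinguish two cases.
\begin{itemize}
\item If $W\ge\mu$, then $WI\le\mu^{-2}$ and $4\pi r^2\rho c\kappa WI\le\mu^{-3}D_+m$.
\item If $|U|\ge\mu$, then $r/\ell\ge2\mu$, so again $WI\le\mu^{-2}$. In addition $4\pi r^2\rho\le D_+m/(\omega\mu)$.
\end{itemize}
In both cases $\chi\le r/(\ell\mu)$ and
\begin{equation}
\ell\,D_+(\sigma+\chi)\le\frac32+\frac1{\mu^2}+\frac{G}{\omega\mu^3}D_+m. \label{ineq}
\end{equation}
At the center $\chi=m=0$ and $\ell D_t\sigma\le3/2$, so \eqref{ineq} also holds along the central world line.

Now enlarge $\rho_1$ so that it exceeds the initial density on $[0,R_2]$. From any point with $\rho>\rho_1$, follow the outgoing ray into the past, continuing along the center if it is reached, until $\rho=\rho_1$. On this path $N\le1/h(\rho_1)$ and $r\le r_2:=r(0,R_2)$. We integrate \eqref{ineq} and bound $m$ by \eqref{bounds}.

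\result{3}{Under \eqref{eos} and \eqref{hyp} no SCS forms. On all of $[0,T)\times[0,R_2]$ the density satisfies}
\begin{equation}
\sigma(\rho)\le\sigma(\rho_1)+\frac1\ell\Big[\frac{r_2}{\mu}+\Big(\frac32+\frac1{\mu^2}\Big)\frac{T}{h(\rho_1)}+\frac{r_2+r_2^3/\ell^2}{2\omega\mu^3}\Big]. \label{dens}
\end{equation}

No symmetry beyond the spherical one, smallness assumption or outer boundary condition was used. Both ingredients are needed in the proof, since the bound diverges as $\omega\to0$ and as $\ell\to0$.

The finiteness of $T$ is automatic once a black hole has formed. Suppose that a shell is infalling at $t=0$ and has mass $m_*$ with $2Gm_*>r$. While $|\beta|<\pi/4$, Eq.~\eqref{W} gives $U^2>\frac12(2Gm/r-1)$. So $r$ keeps decreasing, $m$ keeps increasing, and $U^2>\frac12(2Gm_*/r-1)$. This can last only for a proper time
\begin{equation}
\tau<\sqrt2\,\pi Gm_*. \label{time}
\end{equation}
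As before $\int p\,\dd\tau$ is finite, and $h\le{\rm const}\,(1+p)$, so $t=\int h\,\dd\tau$ is bounded as well. Within a finite time, then, either this shell reaches the threshold or its smooth evolution ends.

\subsection{Obstruction to the bounce}

We next ask which stars can pass the threshold. The \emph{acoustic past} $\mathcal J(P)$ of a point $P$ is the closed region bounded by the sound rays ending at $P$, by the slice $t=0$, and by the center if the inner ray reaches it. We say that $P$ is a \emph{regular passage} if:
\begin{enumerate}
\item[(i)] $\beta=-\pi/4$ and $\dot\beta<0$ at $P$;
\item[(ii)] $\mathcal J(P)$ is compact, the solution is smooth in a neighborhood of it, and $|\beta|<\pi/4$ on $\mathcal J(P)\setminus\{P\}$.
\end{enumerate}
The \emph{foot} $r_P$ is the initial areal radius of the ingoing ray that ends at $P$.

Near such a point the threshold is a graph $t=t_*(R)$. With $s=t-t_*(R)$, the rays obey $\dd R/\dd t=\pm\lambda_0\sqrt{-s}$ for a smooth $\lambda_0>0$. In terms of $y=\sqrt{-s}$ this is the regular equation
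\begin{equation}
\frac{\dd R}{\dd y}=\mp\frac{2\lambda_0y^2}{1\mp t_*'\lambda_0y}.
\end{equation}
Exactly one ray of each family therefore ends at each nearby point of the threshold, and it depends continuously on the point and on the solution. Rays of one family do not meet. It follows that all points of the threshold near $P$ are regular passages, and that the foot is a continuous, strictly increasing function of $R$ along it. In particular we may always assume that $P$ is off the center.

Consider now a second solution, denoted by a tilde, which is smooth in a neighborhood of $\mathcal J(P)$. Let it have the same density profile, and let $\tilde\beta_0=\beta_0$ for $r\le r_P$. We compare the two solutions in three steps.

First, signals travel along sound rays. The solutions therefore agree on $\mathcal J(P)$, and on $\mathcal J(P')$ for the points $P'$ of the threshold just inside $P$ (Appendix~\ref{app:fwd}). So they agree on an arc of the threshold that ends at $P$.

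Second, $U\neq0$ at $P$, and we can take the differences $f=\tilde\nu-\nu$ and $g=\tilde\beta-\beta$ at equal $(r,m)$. Subtract the two copies of the closed system \eqref{sys}, keeping the coefficients of the first solution in the principal part. In the coordinates $(t,R)$ of the first solution this gives
\begin{equation}
\dot f=-a_1s\,g'+l_1,\qquad \dot g=a_2f'+l_2. \label{tric}
\end{equation}
Here $l_1$ and $l_2$ are linear in $(f,g)$ with smooth coefficients, $a_2=\ell NW^2/(rr')$, and $a_1s=-c^2Nr\cos2\beta/(\ell r')$. By (i), $a_1$ is smooth and positive. Appendix~\ref{app:ucp} shows that a smooth solution of \eqref{tric} that vanishes on an arc of $s=0$ vanishes in a full neighborhood of $P$. The reason is that the elliptic side transmits the equality sideways. By \eqref{forms}, the functions $t$ and $R$ of the two solutions then agree as well.

Third, the equality near $P$ propagates back to the initial slice, along a strip just outside the ingoing ray (Appendix~\ref{app:back}). We arrive at a rigidity property.

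\result{4}{Let a solution have a regular passage $P$ off the center. Let a second solution be smooth near $\mathcal J(P)$, with the same density profile and with $\tilde\beta_0=\beta_0$ for $r\le r_P$. Then $\tilde\beta_0=\beta_0$ on a strictly larger interval.}

A smooth function is not determined beyond $r_P$ by its values up to $r_P$. Consider for instance the flat homogeneous solution, which bounces and has $D_t\beta=-4\pi G\ell(\rho+p)<0$. Add to $\beta_0$ any smooth perturbation whose support begins at a foot $r_P$. However small the perturbation, the new data have no smooth solution in a neighborhood of $\mathcal J(P)$.

This behavior is generic. Fix a smooth even profile $\rho_0>0$ on $|r|\le r_B$, where $r_B$ is any radius inside the star. The smooth even functions $\beta_0$ with $-\pi/4<\beta_0<0$ and $W>0$ form an open subset $\mathcal O$ of a Fr\'echet space. Let $\mathcal B\subset\mathcal O$ consist of the profiles for which some solution has a regular passage with foot $r_P<r_B$.

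Let $r_1$ be rational, and let $\mathcal D$ be a finite union of rational rectangles, open in the quadrant $t,R\ge0$. Denote by $\mathcal B(r_1,\mathcal D)$ the set of profiles having a smooth solution on $\mathcal D$ with an off-center regular passage $P$ such that $r_P=r_1$ and $\mathcal J(P)\subset\mathcal D$. Since the feet of a solution fill an interval, these countably many sets cover $\mathcal B$.

We use two theorems of descriptive set theory~\cite[Theorems 21.6 and 9.9]{Kec}. A continuous image of a Borel set, between Polish spaces, has the Baire property. If a subset $E$ of a topological group has the Baire property and is not meager, its difference set $E-E$ contains a neighborhood of the identity.

The pairs formed by a profile and a solution on $\mathcal D$ with those data are a Borel subset of a Polish space of smooth functions. Among these pairs, having a passage as above is an open condition. This follows from the continuity and strict monotonicity of the foot and the intermediate value theorem. Hence $\mathcal B(r_1,\mathcal D)$ has the Baire property. If it were not meager, two of its elements would differ by a nonzero multiple of a function that vanishes for $|r|\le r_1$ and is positive for $|r|>r_1$. This contradicts Result~4. Therefore $\mathcal B$ is meager, and its complement in $\mathcal O$ is residual and dense.

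It remains to see when a passage is regular. Take a smooth globally hyperbolic development of the data on $r<r_B$, and a point in it with $|\beta|\ge\pi/4$. The causal past of this point is compact, so it contains an earliest point $P$ with $|\beta|=\pi/4$. Sound rays are causal, so $\mathcal J(P)$ lies in the causal past and (ii) holds. At $P$ we have $F\ge1/(2\ell^2)$. By \eqref{beta}, $\dot\beta<0$ provided that
\begin{equation}
\frac{Wa}{r}<\frac1{2\ell^2}\qquad\text{where }|\beta|=\pi/4 . \label{acc}
\end{equation}
Since $P$ is a first contact, this also forces $\beta=-\pi/4$, and (i) holds.

\result{5}{Assume \eqref{eos} and fix any smooth density profile. For all velocity profiles outside a meager set, no smooth solution has a regular passage with foot $r_P<r_B$. In particular, every smooth globally hyperbolic development obeying \eqref{acc} has $|\beta|<\pi/4$ everywhere, and none of its shells undergoes the quantum bounce.}

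Condition \eqref{acc} is very weak. At the threshold $W^2\le1+r^2/2\ell^2$, so violating it at $r\ge\ell$ takes a Planckian acceleration, $a\ge1/(\sqrt6\,\ell)$. Violating it at the center takes an enthalpy that varies over a Planck length.

\subsection{Negative pressure}
\label{sec:neg}

The range $p=\omega\rho$ with $-1/3\le\omega<0$ was also simulated in~\cite{CCFS}. Now $c^2<0$, and \eqref{sys} is elliptic already on the initial slice. For fixed $\rho_0$ this slice is a fixed curve in the $(r,m)$ plane.

Take two smooth solutions on the future side of an off-center arc of this curve, whose data agree on a subarc. Their difference obeys \eqref{tric} with $a_1s$ replaced by a positive function, and it vanishes to infinite order on the subarc. Extend it by zero across the subarc. Carleman's theorem, applied as in Appendix~\ref{app:ucp}, shows that the data agree on the whole arc. We can now repeat the category argument, using arcs with rational endpoints, a countable family of one-sided neighborhoods, and a function that vanishes on only part of the arc.

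\result{6}{For $-1/3\le\omega<0$, any smooth density profile and all $\beta_0\in\mathcal O$ outside a meager set, there is no smooth solution for any positive time near any point of the initial slice.}

\section{Summary and conclusions}
\label{sec:concl}

We have analyzed the two collapse models of~\cite{CCFS} without numerical input. With vanishing radial pressure, the formation of SCS is now a theorem for generic stars of sufficiently large mass that have no classical turning point.

With a perfect fluid the dust picture does not carry over. A crossing of the dust type is impossible at any stage. The density remains bounded up to the threshold, and a trapped shell cannot stay before the threshold for longer than the time \eqref{time}. Generic data have no smooth continuation through it. Under \eqref{hyp} and \eqref{acc}, and away from the influence of the surface, the smooth evolution of a generic star that has formed a black hole therefore ends in finite time, at finite density, and before the bounce. For negative pressure it does not even start.

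These statements have definite limits. They concern smooth solutions, and an ordinary shock may end the smooth evolution before the threshold is reached. We have not treated weak solutions, passages that are tangential or in acoustic contact with the surface, or the density in collapses that violate \eqref{hyp}. We also do not claim that bouncing solutions are absent. The homogeneous star is one, and the analytic profiles used in~\cite{CCFS} may give others. Result~5 shows that arbitrarily small smooth changes of the data destroy such solutions, so simulations of them do not describe a generic star of the continuum model.

The obstruction involves arbitrarily short wavelengths, where effective equations are not expected to be reliable. A numerical grid removes these wavelengths, which may explain why simulations get through the elliptic region. Our results thus concern the model and do not rule out a bounce in LQG. They show that a theory of the bounce with pressure needs an additional ingredient, such as a physical short-distance cutoff, data prescribed beyond the threshold~\cite{BM}, or a different matter coupling. This ingredient is needed before the question of shell crossings after the bounce can be posed for generic stars.

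\appendix

\section{Uniqueness before the threshold}

In this appendix $\delta$ denotes the difference of the two solutions at equal $(t,R)$. Coefficients are evaluated on the first solution.

\subsection{The acoustic past}
\label{app:fwd}

Let $P'$ be a regular passage, and let the data agree for $r\le r_{P'}$. The initial values of $m$, $W$ and $R$ then agree there too. Suppose the solutions coincide in $\mathcal J(P')$ up to a time $t_1$ earlier than $P'$. For a short time afterwards they are close, and both have $|\beta|<\pi/4$.

We may thus use the variables $A=r/R$, $M=m/R^3$, $H$ and $\nu$. The quantities $W$, $F$ and $r'=W/(nA^2)$ are smooth functions of these and of $R$, including at the center. The equations are
\begin{align}
&\dot A=NAH,\qquad \dot M=-4\pi pNA^3H,\\
&\dot\nu=\alpha_1RH'+3c^2NH,\qquad \dot H=\alpha_2\,\nu'/R-N\kappa^2F,
\end{align}
with $\alpha_1=c^2NA/r'$ and $\alpha_2=N\kappa^2W^2/(Ar')$.

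Put $Z^2=\delta\nu^2+R^2(\delta H^2+\delta A^2+\delta M^2)$. The function $\tilde\nu'/R$ is bounded by evenness, and $c^2N$ depends only on $\nu$. Moreover $c^2N=\alpha_1+O(R)$, because $r'=A+RA'$. Subtraction therefore gives
\begin{equation}
\delta\dot\nu=\alpha_1(R\,\delta H'+3\,\delta H)+O(Z),\qquad R\,\delta\dot H=\alpha_2\,\delta\nu'+O(Z),
\end{equation}
while $R\,\delta\dot A$ and $R\,\delta\dot M$ are $O(Z)$. It follows that
\begin{equation}
e=R^2\Big[\frac{\delta\nu^2}{\alpha_1}+R^2\Big(\frac{\delta H^2}{\alpha_2}+\delta A^2+\delta M^2\Big)\Big]
\quad\text{obeys}\quad \dot e=(2R^3\delta\nu\,\delta H)'+O(e).
\end{equation}
The flux vanishes at the center. Its modulus is at most $\sqrt{\alpha_1\alpha_2}\,e$, and $\sqrt{\alpha_1\alpha_2}$ is the coordinate speed at which the sound rays bounding $\mathcal J(P')$ close in. The integral $E(t)$ of $e$ over a section of $\mathcal J(P')$ thus obeys $\dot E\le CE$, and it stays zero beyond $t_1$. By continuity the solutions agree on all of $\mathcal J(P')$.

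\subsection{Return to the initial slice}
\label{app:back}

Let $R=\Gamma(t)$ be the ingoing ray ending at $P$. The solutions agree on $\Gamma$ and near $P$. Choose a point $(t_1,\Gamma(t_1))$ before $P$ in that neighborhood. Let $S$ be the strip $0\le t\le t_1$ between $\Gamma$ and the ingoing ray through $(t_1,\Gamma(t_1)+\eta)$. For small $\eta$ its width is $O(\eta)$, the solutions agree on its top edge, and $R$ and $\kappa$ are bounded below in it. All constants below are independent of $\eta$.

Set $w_\pm=\delta\nu\mp(cr\kappa/\ell W)\,\delta\beta$ and $Z=|w_+|+|w_-|+|\delta r|+|\delta m|$, and let $Z_*=\max_SZ$. Equations~\eqref{sys}, \eqref{gauge} and \eqref{m} give
\begin{equation}
|D_\pm w_\pm|\le CZ,\qquad |\delta r'|+|\delta m'|\le CZ .
\end{equation}
Integrating in $R$ from $\Gamma$, we get $|\delta r|+|\delta m|\le C\eta Z_*$.

An outgoing ray traced into the past meets either $\Gamma$ or $t=0$ within a time $O(\eta)$. In the first case $|w_+|\le C\eta Z_*$. The second case occurs only for $t=O(\eta)$. Hence $\int|w_+|\dd t\le C\eta Z_*$ along every ingoing ray in $S$. Gr\"onwall's inequality, started from the top edge, then gives $|w_-|\le C\eta Z_*$ throughout $S$.

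At $t=0$ the density profiles coincide, so $|\delta\nu|\le C|\delta r|$ and $|w_+|\le|w_-|+2|\delta\nu|\le C\eta Z_*$. This bounds $w_+$ in the second case too. Altogether $Z_*\le C\eta Z_*$, and $Z_*=0$ for small $\eta$. The data therefore agree on the base of $S$, which extends beyond $r_P$.

\section{Unique continuation along the threshold}
\label{app:ucp}

Let $(f,g)$ be a smooth solution of \eqref{tric} in a small rectangle around $P$ in the coordinates $(s,R)$. Suppose it vanishes on an open arc of $s=0$. In these coordinates the matrix multiplying $\partial_s(f,g)$ has determinant $1+a_1a_2s\,t_*'^2\neq0$. By induction, all derivatives of $f$ and $g$ vanish wherever $f=g=0$ on an arc of $s=0$. Below, $\partial_R$ is taken at fixed $t$, and
\begin{equation}
\lambda=\sqrt{a_1a_2|s|},\qquad k=\sqrt{a_1|s|/a_2}.
\end{equation}

\subsection{Elliptic side}

For $s>0$ put $w=f+ikg$, $Y=\lambda\partial_R$ and $L=\partial_t-iY$. Since $\dot k$ and $Yk$ are $O(s^{-1/2})$, Eq.~\eqref{tric} gives
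\begin{equation}
|Lw|\le C|w|/s. \label{Lw}
\end{equation}

We derive a Carleman estimate in $L^2(\dd t\,\dd R/\lambda)$. Let $q=\dot\lambda/2\lambda=1/(4s)+O(1)$. The operators $Y$ and $\partial_t-q$ are antisymmetric, and $[\partial_t,Y]=2qY$. For real $\varphi$,
\begin{equation}
e^\varphi(L-q)e^{-\varphi}=\mathsf A+\mathsf S,\qquad \mathsf A=\partial_t-q+i(Y\varphi),\qquad \mathsf S=-iY-\dot\varphi,
\end{equation}
with $\mathsf A$ antisymmetric and $\mathsf S$ symmetric. Their commutator is
\begin{equation}
[\mathsf S,\mathsf A]=\Phi-2q\,\mathsf S+i(Yq),\qquad \Phi=\ddot\varphi-2q\dot\varphi+Y^2\varphi .
\end{equation}
Taking real parts and completing the square in $\mathsf Sv$, we obtain
\begin{equation}
\|(\mathsf A+\mathsf S)v\|^2=\|\mathsf Av\|^2+\|\mathsf Sv\|^2+{\rm Re}\langle[\mathsf S,\mathsf A]v,v\rangle\ge\langle(\Phi-q^2)v,v\rangle. \label{carl}
\end{equation}

Choose an interval $|R-R_0|\le d$ inside the arc. Set $\zeta=d^2-(R-R_0)^2$ and $\varphi=-j\ln(s/\zeta)$, with $j$ large. Weights of this kind go back to Alinhac and Baouendi~\cite{AB}. In the lens $0<s<\eta\zeta$, with $\eta\le1$, both $Y^2\ln s$ and $Y^2\ln\zeta$ are $O(1/s)$, because $\lambda^2=O(s)$ and $\lambda\lambda'=O(1)$. Therefore, for $\eta$ small enough and independent of $j$,
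\begin{equation}
\Phi=j\Big[\frac{3}{2s^2}+O\Big(\frac1s\Big)\Big]\ge\frac j{s^2}.
\end{equation}

Let $\vartheta$ be a smooth function of $s/\zeta$, equal to $1$ below $\eta/2$ and to $0$ above $\eta$. Apply \eqref{carl} to $v=e^\varphi\vartheta w$. There are no boundary terms, since $w$ vanishes to infinite order at $s=0$ and every other factor is bounded by a power of $1/s$. Using \eqref{Lw}, we find
\begin{equation}
(j-C)\,\|e^\varphi\vartheta w/s\|^2\le2\|e^\varphi wL\vartheta\|^2\le C(\eta/2)^{-2j},
\end{equation}
with $C$ independent of $j$. Letting $j\to\infty$ shows that $w=0$ where $0<s<\eta\zeta/2$.

We now use Carleman's theorem~\cite{Car} in the following form. Let $\lambda$ be smooth and positive on a connected open subset of the plane, and let $w\in C^1$ satisfy $|Lw|\le C|w|$ on each compact subset. If $w$ vanishes on a nonempty open set, it vanishes identically. Thus $f=g=0$ on the whole half $s>0$ of the rectangle. They consequently vanish to infinite order on the whole segment $s=0$.

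\subsection{Hyperbolic side}

For $s<0$ put $w_\pm=f\mp kg$. Equation~\eqref{tric} gives
\begin{equation}
|(\partial_t\pm\lambda\partial_R)w_\pm|\le C(|w_+|+|w_-|)/|s|.
\end{equation}
Consider the trapezoid $-\eta\le s\le0$, $|R-R(P)|\le d-|s|$, with $d$ and $\eta$ small. Along the rays $\dd s/\dd t\ge1/2$ and $|\dd R/\dd s|\le1$. A ray followed to the future therefore stays in the trapezoid until it reaches $s=0$.

Let $Z(y)$ be the maximum of $|w_+|+|w_-|$ on the section $s=-y$. Integration along the rays gives
\begin{equation}
Z(y)\le C\int_0^yZ(y')\,\frac{\dd y'}{y'}.
\end{equation}
Because of the infinite-order vanishing, $K=\sup Z(y)/y^j$ is finite for every $j$. The inequality gives $K\le CK/j$, so $K=0$ for $j>C$. Hence $f=g=0$ in a full neighborhood of $P$.

\end{document}
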